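\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate,xcolor}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\mdfdefinestyle{callout}{linewidth=1pt,backgroundcolor=black!8,
  innertopmargin=4pt,innerbottommargin=4pt,innerleftmargin=5pt,innerrightmargin=5pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Rd}{R_{\mathrm d}}
\newcommand{\Rn}{R_{\mathrm n}}
\newcommand{\Rsf}{\mathsf{R}}
\newcommand{\MSNE}{\mathrm{MSNE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

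\begin{document}
\title{A Short Proof of the Optimality of Integer Token Tolls in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Token economies ration congested resources without charging money. Pedroso, Agazzi, Heemels, and Salazar recently gave closed-form integer tolls under which all approximate equilibria of a mean-field token economy are close to a fair and efficient optimum. Their proof uses linear programming duality, two applications of Berge's maximum theorem, a tail estimate for a Markov chain, and the stability of the equilibria of a potential game. In this paper, we give a self-contained proof that needs none of these. Specifically, a token balance and a convex polygon in the plane yield two inequalities, and the theorem follows by adding them. The argument also provides an explicit error bound and an explicit wallet size. The wallet size grows with the scale of the tolls, and the equilibrium tolerance shrinks with the wallet size. The original statement omits these two dependencies, and we show that it is false without either of them.
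\end{abstract}

\begin{IEEEkeywords}
Token economy, Congestion games, Mechanism design, Mean field games, Variational inequalities
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Users of a shared infrastructure, such as a road network, tend to ignore the congestion that they cause to others. Prices can correct this behavior, but prices in money favor the wealthy. When the same users return many times, an operator can instead charge tokens that cannot be bought or traded. Users then earn tokens on unattractive options and spend them on attractive ones, so that everyone takes a turn at both.

Mechanisms in which users bid with such tokens have been studied in, e.g., \cite{Censi,Gorokh,Elokda}. A second line of work posts fixed tolls. In \cite{Salazar}, optimal tolls for two parallel resources are obtained from the conservation of tokens in steady state. In \cite{Parallel} the setting is extended to more parallel resources, and in \cite{Equity} to weighted users. Arbitrary congestion games with several classes of users are treated by Pedroso, Agazzi, Heemels, and Salazar in \cite{PAHS}. Their main result \cite[Theorem~4]{PAHS} concerns tolls that are rounded affine functions of the rewards at the system optimum. It states that these tolls bring the resource flows and the class rewards of every approximate equilibrium close to their optimal values.

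To the best of our knowledge, the proof in \cite{PAHS} is the only one available. It constructs one nearly optimal approximate equilibrium and then compares all others with it. The unrounded tolls are analyzed by duality (Lemma~3 therein). The optimal flow is split into two-action flows, and the splitting is adjusted for rounding through a quadratic program and Berge's theorem (Proposition~3). Each piece is realized by a threshold policy, using a geometric tail bound on its token distribution (Proposition~4). Berge's theorem is applied again to exclude better policies (Proposition~5). Finally, a potential function shows that all approximate equilibria have similar flows (Theorem~1).

Our approach constructs no equilibrium. We start from an arbitrary one and test it against a single deviation per class. Hence, only one pair of actions per class has to be examined, and no decomposition is required. The tail bound also becomes unnecessary, because the quantity that it controls is always smaller than the half token already allowed for rounding.

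The model and the toll formula are those of \cite{PAHS}, and so are the ideas of using two-action threshold policies and a stationary token balance. Adding two variational inequalities and invoking monotonicity is a classical technique for traffic equilibria, see, e.g., \cite{DN}. The contribution of this paper is the direct argument that connects these ingredients.

\subsection{Statement of Contributions}

This paper makes three contributions:
\begin{itemize}
\item We prove \cite[Theorem~4]{PAHS} by an elementary argument, for the same tolls, policies, and equilibrium concept. No result of \cite{PAHS} is used.
\item We obtain an error bound that holds at every state of the population. For tolls of scale $\alpha$, a wallet of size linear in $\alpha$ suffices, and exact equilibria are within $O(\alpha^{-1/2})$ of the optimum.
\item We settle the order of the quantifiers. As printed, \cite[Theorem~4]{PAHS} fixes the minimum wallet size before the toll scale, and the equilibrium tolerance before the wallet size. We show that both choices are impossible, and we prove the theorem with these two orders reversed, as they are in the auxiliary results of \cite{PAHS}.
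\end{itemize}

\subsection{Notation}

We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The Euclidean norm is $\|\cdot\|$. For a vector $p$ indexed by a finite set and a function $y$ on that set, $\ip{p}{y}:=\sum_a p_ay_a$. An integer nearest to $x\in\R$ is written $\mathrm{round}(x)$, with ties broken arbitrarily.

\section{Token Economy Model}\label{sec:model}

In this section, we recall the part of the mean-field model of \cite{PAHS} that enters the theorem.

\subsection{Dynamic Congestion Game Model}

The game consists of:
\begin{itemize}
\item \emph{Population}: A continuum of agents is divided into classes $c\in[C]$ with masses $m^c>0$ that sum to one.
\item \emph{Resources and actions}: Class $c$ has a nonempty set $\Acal^c$ of actions, each of which is a nonempty subset of the set of resources $[\Rsf]$.
\item \emph{Rewards}: At resource flows $\sigma\in\R^{\Rsf}$, action $a$ earns $w(a,\sigma):=\sum_{r\in a}w_r(\sigma_r)$.
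\item \emph{States}: A wallet holds $k\in\Kcal:=\{0,\ldots,\bar k\}$ tokens, where $\bar k\in\N$ is the wallet size.
\item \emph{Tolls}: Action $a\in\Acal^c$ costs an integer number $\tau^c_a$ of tokens, and $\min_a\tau^c_a\le0$.
\item \emph{State transitions}: An agent acts at the rings of a Poisson clock of rate $\Rd>0$. Taking action $a$ moves the wallet from $k$ to $\min\{k-\tau^c_a,\bar k\}$.
\end{itemize}

\subsection{Regularity Assumptions}

The following are Assumptions~2--4 of \cite{PAHS}.

\begin{assumption}\label{ass:w}
The resource rewards are Lipschitz continuous and uniformly decreasing, i.e., there are $L,\lambda>0$ such that, for all $r\in[\Rsf]$ and all $s<t$,
\[
\lambda(t-s)\le w_r(s)-w_r(t)\le L(t-s).
\]
\end{assumption}

\begin{assumption}\label{ass:pol}
The set $\Ucal^c$ of policies of class $c$ consists of the maps $u:\Kcal\to\Acal^c$ for which $\tau^c_{u(k)}$ is at most $k$ and is nondecreasing in $k$.
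\end{assumption}

\begin{assumption}\label{ass:noise}
At the rings of an independent Poisson clock of rate $\Rn$, a gift moves the wallet from $k$ to $\min\{k+1,\bar k\}$. The ratio $\rho:=\Rn/\Rd$ lies in $(0,1/4)$.
\end{assumption}

Gifts lead from every state to $\bar k$. Thus, under a policy $u\in\Ucal^c$, the wallet is a finite Markov chain with a single closed communicating class, and it has a unique stationary distribution $\eta^{c,u}$. The stationary action distribution of $u$ is
\[
\pi^{c,u}_a:=\sum\nolimits_{k:\,u(k)=a}\eta^{c,u}(k),\qquad a\in\Acal^c.
\]

A state-policy distribution $\mu$ places masses $\mu^c[k,u]\ge0$ on $\Kcal\times\Ucal^c$, with total $m^c$ for each class. Let $X$ be the set of all such $\mu$, and let $x^c_u:=\sum_k\mu^c[k,u]$. The action distributions and the resource flows of $\mu$ are
\begin{align}
p^c_a(\mu)&:=\frac1{m^c}\sum_{(k,u):\,u(k)=a}\mu^c[k,u],\nonumber\\
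\sigma_r(\mu)&:=\Rd\sum_{c\in[C]}m^c\sum_{a\in\Acal^c:\,r\in a}p^c_a(\mu).\label{eq:sigma}
\end{align}
The long-run average payoff of policy $u$ and the average reward of class $c$ are, respectively,
\begin{align*}
F^c_u(\mu)&:=\ip{\pi^{c,u}}{w(\cdot,\sigma(\mu))},\\
\bar w_c(\mu)&:=\ip{p^c(\mu)}{w(\cdot,\sigma(\mu))}.
\end{align*}
All resource flows lie in the box $[0,\Rd]^{\Rsf}$. We let $W$ be the maximum of $|w(a,\sigma)|$ over this box and over all actions.

\section{Problem Statement}\label{sec:problem}

The operator selects a target action distribution $p^{c\star}$ on $\Acal^c$ for each class. In \cite{PAHS}, the flows $f^{c\star}=m^c\Rd\,p^{c\star}$ maximize a combination of efficiency and inter-class fairness. This property is never needed below, so we allow any target.

Let $\Scal^c$ be the support of $p^{c\star}$, and let $\sigma^\star$ be given by \eqref{eq:sigma} with $p^{c\star}$ in place of $p^c(\mu)$. Define
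\[
w^\star_a:=w(a,\sigma^\star),\quad
\bar w^\star_c:=\ip{p^{c\star}}{w^\star},\quad
d^c_a:=w^\star_a-\bar w^\star_c ,
\]
so that $\ip{p^{c\star}}{d^c}=0$.

\begin{problem}\label{prob}
Given $\delta>0$, find integer tolls and a wallet size such that every sufficiently accurate equilibrium $\mu$ satisfies
\begin{equation}\label{eq:goal}
|\sigma_r(\mu)-\sigma^\star_r|\le\delta
\quad\text{and}\quad
|\bar w_c(\mu)-\bar w^\star_c|\le\delta
\end{equation}
for all $r\in[\Rsf]$ and all $c\in[C]$.
\end{problem}

Section~\ref{sec:desc} collects two facts that hold for any tolls. Section~\ref{sec:presc} applies them to the tolls of \cite{PAHS}.

\section{Descriptive Analysis}\label{sec:desc}

In this section, the tolls are arbitrary. We first consider a single wallet and then the whole population.

\subsection{Token Balance}

For actions $a,b\in\Acal^c$, define the threshold rule $u_{ab}$ by $u_{ab}(k)=b$ if $k\ge\tau^c_b$, and $u_{ab}(k)=a$ otherwise.

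\begin{lemma}\label{lem:balance}
Under Assumptions~\ref{ass:pol} and~\ref{ass:noise}, for every class $c$:
\begin{enumerate}[(a)]
\item $\ip{\pi^{c,u}}{\tau^c}\le\rho$ for all $u\in\Ucal^c$;
\item if $\tau^c_a\le0\le\tau^c_b$ and $\tau^c_b-\tau^c_a\le\bar k+1$, then $u_{ab}\in\Ucal^c$ and $\ip{\pi^{c,u_{ab}}}{\tau^c}\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:balance}.
\end{proof}

\begin{mdframed}[style=callout]
Intuitively, net spending cannot exceed the gifts, and an agent who buys $b$ whenever possible never loses earnings to a full wallet. Such an agent pays between $0$ and $\rho$ per action on average. No finer information on $\eta^{c,u}$ is needed.
\end{mdframed}

\subsection{Equilibria}

\begin{definition}[{\cite[Definition~4]{PAHS}}]\label{def:msne}
Let $\epsilon\ge0$. We call $\mu\in X$ an $\epsilon$-mixed stationary Nash equilibrium, and write $\mu\in\MSNE_\epsilon$, if for all $c\in[C]$, $u\in\Ucal^c$, and $k\in\Kcal$
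\begin{gather}
x^c_u>\epsilon\implies F^c_u(\mu)\ge V^c(\mu)-\epsilon,\label{eq:msne1}\\
|\mu^c[k,u]-\eta^{c,u}(k)x^c_u|\le\epsilon,\label{eq:msne2}
\end{gather}
where $V^c(\mu):=\max_{v\in\Ucal^c}F^c_v(\mu)$. For $\epsilon=0$, the equilibrium is said to be exact.
\end{definition}

It is convenient to total the violations of the equilibrium conditions in the \emph{residual}
\begin{equation}\label{eq:residual}
\begin{split}
e(\mu):=\max_{c\in[C]}\frac1{m^c}\Big(&\sum_{u}x^c_u\big(V^c(\mu)-F^c_u(\mu)\big)\\
&+W\sum_{k,u}\big|\mu^c[k,u]-\eta^{c,u}(k)x^c_u\big|\Big),
\end{split}
\end{equation}
whose first sum is the usual gap function \cite{Hearn}. We also set
\[
M(\bar k):=1+W(\bar k+3)\max_{c\in[C]}|\Acal^c|^{\bar k+1}/m^c .
\]

\begin{lemma}\label{lem:residual}
Under Assumptions~\ref{ass:w}--\ref{ass:noise}, for every $\mu\in X$, every class $c$, and every $y\in[-W,W]^{\Acal^c}$:
\begin{enumerate}[(a)]
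\item $\ip{p^c(\mu)}{y}\le\max_{u\in\Ucal^c}\ip{\pi^{c,u}}{y}+e(\mu)$;
\item $\bar w_c(\mu)\ge V^c(\mu)-e(\mu)$;
\item if $\mu\in\MSNE_\epsilon$, then $e(\mu)\le M(\bar k)\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:residual}.
\end{proof}

\section{Prescriptive Analysis}\label{sec:presc}

In this section, we show that the tolls of \cite{PAHS} solve Problem~\ref{prob}. For a scale $\alpha>0$, they are $\tau^c_a=\mathrm{round}(\tilde\tau^c_a)$, where $\tilde\tau^c$ is any real vector with
\begin{equation}\label{eq:tolls}
\begin{cases}
\tilde\tau^c_a=\rho+\alpha d^c_a, & a\in\Scal^c,\\
\tilde\tau^c_a\ge\rho+\alpha d^c_a, & a\in\Acal^c\setminus\Scal^c.
\end{cases}
\end{equation}
Some $a\in\Scal^c$ has $d^c_a\le0$, and then $\tau^c_a\le0$ because $\rho<1/2$. Hence, these tolls are admissible.

Two constants appear in the analysis:
\begin{align*}
D&:=\max\{d^c_b-d^c_a:\ c\in[C],\ a,b\in\Scal^c\},\\
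\kappa&:=\max\{1,2W/\gamma\}.
\end{align*}
Here $\gamma$ is the least value of $d^c_b-d^c_a$ over all $c\in[C]$ and $a,b\in\Scal^c$ with $d^c_a<0<d^c_b$, and $\gamma:=\infty$ if there is no such pair. Neither constant depends on $\alpha$ or $\bar k$. The next result compares the policies with the target.

\begin{lemma}\label{lem:key}
Under Assumptions~\ref{ass:w}--\ref{ass:noise}, consider the tolls \eqref{eq:tolls} with $\alpha>0$ and $\bar k\ge\alpha D$. Then, for every class $c$:
\begin{enumerate}[(a)]
\item every $u\in\Ucal^c$ satisfies $\ip{\pi^{c,u}}{w^\star}\le\ip{p^{c\star}}{w^\star}+\kappa/\alpha$;
\item for every $y\in[-W,W]^{\Acal^c}$, some $u\in\Ucal^c$ satisfies $\ip{\pi^{c,u}}{y}\ge\ip{p^{c\star}}{y}-\kappa/\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

We can now state the main result. Part~(ii) is \cite[Theorem~4]{PAHS} with the dependencies between its parameters made explicit.

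\begin{theorem}\label{th:main}
Under Assumptions~\ref{ass:w}--\ref{ass:noise}, consider the tolls \eqref{eq:tolls}.
\begin{enumerate}[(i)]
\item Let $\alpha>0$, $\bar k\ge\alpha D$, $\mu\in X$, and $\beta:=\kappa/\alpha+e(\mu)$. Then, for all $c\in[C]$,
\begin{align}
\|\sigma(\mu)-\sigma^\star\|^2&\le 2\Rd\beta/\lambda,\label{eq:flow}\\
|\bar w_c(\mu)-\bar w^\star_c|&\le\beta+L\sqrt{\Rsf}\,\|\sigma(\mu)-\sigma^\star\|.\label{eq:reward}
\end{align}
\item For every $\delta>0$ there is $\beta_\delta>0$ such that \eqref{eq:goal} holds for all $r\in[\Rsf]$, all $c\in[C]$, and all $\mu\in\MSNE_\epsilon$ whenever
\[
\alpha\ge\frac{2\kappa}{\beta_\delta},\qquad
\bar k\ge\alpha D,\qquad
0\le\epsilon\le\frac{\beta_\delta}{2M(\bar k)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{mdframed}[style=callout]
Intuitively, and up to the error $\beta$, a class cannot beat the target at the target rewards, because it cannot afford to. It also cannot do worse than the target at the actual rewards, because a threshold policy would then be a profitable deviation. Since rewards fall with congestion, both can hold only if the actual flows are close to the target flows.
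\end{mdframed}

\begin{remark}\label{rem:quant}
The printed statement of \cite[Theorem~4]{PAHS} selects $\epsilon$, $\alpha^\star$, and $\bar k^\star$ from $\delta$, and then ranges over all $\alpha\ge\alpha^\star$ and $\bar k\ge\bar k^\star$. However, its proof relies on \cite[Proposition~4]{PAHS}, which selects $\bar k^\star$ for a given $\alpha$, and on \cite[Theorem~1]{PAHS}, which selects $\epsilon$ for a given game. In Theorem~\ref{th:main}(ii), $\alpha^\star$ depends on $\delta$, $\bar k^\star$ on $\alpha$, and $\epsilon$ on $\delta$ and $\bar k$. Section~\ref{sec:example} shows that the dependencies on $\alpha$ and $\bar k$ cannot be removed. The latter arises only because Definition~\ref{def:msne} bounds errors entry by entry. By part~(i), a tolerance on $e(\mu)$ can be chosen from $\delta$ alone.
\end{remark}

\begin{remark}
Part~(ii) remains true if the $w_r$ are only continuous and strictly decreasing on $[0,\Rd]$. Indeed, $L$ and $\lambda$ are not used before \eqref{eq:sum} in Appendix~\ref{app:main}. The left-hand side of \eqref{eq:sum} is continuous on the compact box $[0,\Rd]^{\Rsf}$ and positive except at $\sigma^\star$, so a small $\beta$ forces $\sigma$ close to $\sigma^\star$. The class rewards are then handled by \eqref{eq:sandwich} and continuity. This covers the quartic travel times simulated in \cite{PAHS}, whose slope vanishes at zero flow.
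\end{remark}

\section{Illustrative Application}\label{sec:example}

We use a two-link network to show that the order of the parameters in Theorem~\ref{th:main}(ii) is necessary. Take one class with actions $\{1\}$ and $\{2\}$, rates $\Rd=1$ and $\Rn=1/8$, and rewards $w_1(s)=-s$ and $w_2(s)=-1-s$. The average reward is maximized at $\sigma^\star=(3/4,1/4)$, where $\bar w^\star=-7/8$ and $d=(1/8,-3/8)$. For $\alpha=8j$ with $j\in\N$, the tolls \eqref{eq:tolls} are $(j,-3j)$.

\begin{proposition}\label{prop:sharp}
In this game, there is $\mu\in\MSNE_\epsilon$ with $|\sigma_1(\mu)-\sigma_1^\star|=3/4$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\epsilon\ge0$ and $\bar k<j$;
\item $\epsilon>0$ and $\bar k\ge j+1/\epsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

Let $\delta<3/4$. By (a), no wallet size serves all large $\alpha$, even for exact equilibria. In fact, $\bar k\ge\alpha/8$ is necessary, whereas Theorem~\ref{th:main} asks for $\bar k\ge\alpha/2$, so linear growth is the correct order. By (b), no positive tolerance serves all large $\bar k$, even for a fixed $\alpha$.

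\section{Conclusion}

In this paper, we derived the optimality of the integer tolls of \cite{PAHS} from two inequalities. The first expresses that agents live within their token budget. The second expresses that, whatever the rewards, some policy with at most two actions does nearly as well as the target. Their sum bounds the distance of any state of the population from the target in terms of the toll scale and the equilibrium residual. We also showed that wallets of size linear in the toll scale are sufficient and, in general, necessary. The existence of equilibria and the convergence of the revision dynamics are separate results of \cite{PAHS}, which are neither used nor reproved here.

\appendix

In the proofs of the lemmas, the class is fixed and its index is dropped.

\subsection{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

Under policy $u$, acting in state $k$ lowers the wallet by $s(k):=\max\{\tau_{u(k)},k-\bar k\}$. A gift raises it by one unless $k=\bar k$. In stationarity the mean of the wallet is constant, so $\Rd\sum_k\eta^u(k)s(k)=\Rn(1-\eta^u(\bar k))$. Hence,
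\begin{equation}\label{eq:balance}
0\le\sum\nolimits_k\eta^u(k)s(k)\le\rho .
\end{equation}
Since $\tau_{u(k)}\le s(k)$, this proves (a).

For (b), the rule $u=u_{ab}$ satisfies Assumption~\ref{ass:pol} because $\tau_a\le0\le\tau_b$. If $k\ge\tau_b$, then $k-\tau_b\le\bar k$. If $k<\tau_b$, then $k-\tau_a\le\tau_b-1-\tau_a\le\bar k$. Thus, $s(k)=\tau_{u(k)}$ for all $k$, and (b) is the first inequality in \eqref{eq:balance}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:residual}}\label{app:residual}

By the definitions of $p(\mu)$ and $\pi^u$,
\[
\begin{split}
\ip{p(\mu)}{y}={}&\sum_u\frac{x_u}{m}\ip{\pi^u}{y}\\
&+\frac1m\sum_{k,u}\big(\mu[k,u]-\eta^u(k)x_u\big)y_{u(k)}.
\end{split}
\]
The first term is an average of the numbers $\ip{\pi^u}{y}$. The second is at most $\frac Wm\sum_{k,u}|\mu[k,u]-\eta^u(k)x_u|$ in absolute value. This proves (a). For $y=w(\cdot,\sigma(\mu))$, the first term equals $V-\frac1m\sum_ux_u(V-F_u)$, which proves (b).

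For (c), there are $n\le|\Acal|^{\bar k+1}$ policies. In the first sum of \eqref{eq:residual}, those with $x_u>\epsilon$ contribute at most $m\epsilon$ by \eqref{eq:msne1}, and the others contribute at most $2Wn\epsilon$. The remaining term is at most $W(\bar k+1)n\epsilon$ by \eqref{eq:msne2}. Adding these bounds and dividing by $m$ gives the claim.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Rounding changes a number by at most $1/2$, so \eqref{eq:tolls} gives
\begin{align}
\alpha d_a&\le\tau_a-\rho+\tfrac12\quad\text{for all }a\in\Acal,\label{eq:up}\\
\alpha d_a&\ge\tau_a-\rho-\tfrac12\quad\text{for all }a\in\Scal.\label{eq:down}
\end{align}
Averaging \eqref{eq:up} against $\pi^u$ and using Lemma~\ref{lem:balance}(a), we get
\begin{equation}\label{eq:budget}
\ip{\pi^u}{w^\star}-\bar w^\star=\ip{\pi^u}{d}\le1/(2\alpha)
\end{equation}
for every policy $u$, which proves (a).

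For (b), let $P\subset\R^2$ be the convex hull of the points $z_a:=(d_a,y_a)$ with $a\in\Scal$. It contains $\sum_ap^\star_az_a=(0,\ip{p^\star}{y})$. Let $(0,h)$ be the highest point of $P$ on the vertical axis, so that $h\ge\ip{p^\star}{y}$. This point lies on the boundary of the (possibly degenerate) polygon $P$ and, being highest, is not interior to a vertical edge. Hence, there are two cases.

First, suppose that $(0,h)$ is a vertex $z_a$. Then $\tau_a=\mathrm{round}(\rho)=0$, so $u\equiv a$ is a policy, and $\ip{\pi^u}{y}=h$.

Second, suppose that $(0,h)$ lies on an edge $[z_a,z_b]$ with $d_a<0<d_b$. By \eqref{eq:up} and \eqref{eq:down},
\[
\tau_a<1,\qquad\tau_b>-1,\qquad\tau_b-\tau_a\le\alpha D+1\le\bar k+1 .
\]
Since the tolls are integers, Lemma~\ref{lem:balance}(b) applies to $u=u_{ab}$. This policy uses only $a$ and $b$, so averaging \eqref{eq:down} against $\pi^u$ gives $\alpha\ip{\pi^u}{d}\ge-\rho-\frac12\ge-1$. Together with \eqref{eq:budget}, this yields $|\ip{\pi^u}{d}|\le1/\alpha$. The points $(\ip{\pi^u}{d},\ip{\pi^u}{y})$ and $(0,h)$ both lie on $[z_a,z_b]$, whose slope is at most $2W/\gamma\le\kappa$ in absolute value. Therefore, $\ip{\pi^u}{y}\ge h-\kappa/\alpha$.\hfill$\square$

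\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

Write $\sigma=\sigma(\mu)$, $p^c=p^c(\mu)$, and $y=w(\cdot,\sigma)$. Parts (a) of Lemmas~\ref{lem:residual} and~\ref{lem:key}, applied to $w^\star$, and parts (b), applied to $y$, give respectively
\begin{equation}\label{eq:two}
\ip{p^c-p^{c\star}}{w^\star}\le\beta,\qquad
\ip{p^{c\star}-p^c}{y}\le\beta .
\end{equation}
Their sum is $\ip{p^c-p^{c\star}}{w^\star-y}\le2\beta$. Multiply by $\Rd m^c$, sum over $c$, and group the terms by resource using \eqref{eq:sigma}. The result is
\begin{equation}\label{eq:sum}
\sum_{r\in[\Rsf]}(\sigma_r-\sigma^\star_r)\big(w_r(\sigma^\star_r)-w_r(\sigma_r)\big)\le2\Rd\beta .
\end{equation}
By Assumption~\ref{ass:w}, the left-hand side is at least $\lambda\|\sigma-\sigma^\star\|^2$, which proves \eqref{eq:flow}. Next,
\begin{align*}
\bar w_c(\mu)-\bar w^\star_c
&=\ip{p^c-p^{c\star}}{w^\star}+\ip{p^c}{y-w^\star}\\
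&=\ip{p^c-p^{c\star}}{y}+\ip{p^{c\star}}{y-w^\star}.
\end{align*}
Using \eqref{eq:two} to bound the first line from above and the second from below, we obtain
\begin{equation}\label{eq:sandwich}
|\bar w_c(\mu)-\bar w^\star_c|\le\beta+\max_{a\in\Acal^c}|y_a-w^\star_a|.
\end{equation}
The maximum is at most $L\sum_r|\sigma_r-\sigma_r^\star|\le L\sqrt{\Rsf}\,\|\sigma-\sigma^\star\|$, which proves \eqref{eq:reward}.

For (ii), take
\[
\beta_\delta:=\min\Big\{\frac\delta2,\ \frac{\lambda\delta^2}{2\Rd(1+4L^2\Rsf)}\Big\}.
\]
The conditions on $\alpha$ and $\epsilon$, together with Lemma~\ref{lem:residual}(c), give $\beta\le\beta_\delta$. By \eqref{eq:flow}, $\|\sigma-\sigma^\star\|\le\delta$ and $L\sqrt{\Rsf}\,\|\sigma-\sigma^\star\|\le\delta/2$. With \eqref{eq:reward}, this proves \eqref{eq:goal}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

In case (a), action $\{1\}$ is never affordable, so the only policy is $u\equiv\{2\}$. Its stationary distribution is an exact equilibrium with $\sigma_1=0$.

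In case (b), for $t\in\{j,\ldots,\bar k\}$ let $u_t$ choose $\{1\}$ if $k\ge t$ and $\{2\}$ otherwise. These are $N:=\bar k-j+1\ge1/\epsilon$ distinct policies. Let $\mu$ place mass $1/N$ on each pair $(0,u_t)$. No policy has mass above $\epsilon$, so \eqref{eq:msne1} is vacuous. Both terms in the difference in \eqref{eq:msne2} lie in $[0,\epsilon]$, so \eqref{eq:msne2} holds. Thus, $\mu\in\MSNE_\epsilon$. All wallets are empty, so $\sigma_1(\mu)=0$.\hfill$\square$

\end{document}
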